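\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\def\Z{\ensuremath{\mathbb{Z}}}
\def\R{\ensuremath{\mathbb{R}}}
\newcommand{\Int}{\operatorname{int}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Contractible 4-Manifolds and the Arc}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K40; Secondary 57N60, 57M30, 54B15}
\keywords{Contractible 4-manifold, Mazur manifold, pseudo-spine,
wild arc, cell-like set, bisection}

\begin{document}

\begin{abstract}
Every compact, contractible topological $4$-manifold contains an arc
whose complement is an open collar of the boundary.
That proves a 1996 conjecture of Ancel and Guilbault.
More generally, we show that each cell-like compactum in a manifold of
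dimension at least four has the same complement as some arc,
which answers a question from Daverman's problem list in those dimensions.
The proof cuts a nested sequence of handlebody neighborhoods along a single
hypersurface. In the limit, one obtains two cellular sets joined by a cylinder
on a cell-like set, and that configuration shrinks to an arc.
Consequently, the suspension of every homology $3$-sphere is obtained from
$S^4$ by collapsing two arcs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A compact, contractible manifold has the homotopy type of a point,
and one may ask how closely it resembles a neighborhood of a point.
To make that precise, let $M$ be a compact manifold with boundary and let
$A\subset\Int M$ be compact.
Following Ancel and Guilbault~\cite{ag95,ag96}, $A$ is a \emph{spine} of $M$
provided $M$ is the mapping cylinder of a map $\partial M\to A$.
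It is a \emph{pseudo-spine} provided $M-A$ is homeomorphic to
$\partial M\times[0,1)$.
If $M$ is contractible of dimension at least four and $\partial M$ is not
simply connected, then no point is a pseudo-spine.
The next simplest candidate is an arc, necessarily a wild one.

In 1995, Ancel and Guilbault~\cite{ag95} showed that every compact,
contractible manifold of dimension $n\geq5$ has an arc spine.
They did so by splitting the manifold into two balls along a contractible
hypersurface.
They also observed that the result fails in dimension $4$,
where an arc spine forces the boundary to be simply connected.
So, for the $4$-manifolds of Mazur~\cite{mazur} and Po\'enaru~\cite{poenaru},
an arc pseudo-spine is the most one can hope for.

Mazur's manifolds, recently shown to be pairwise distinct by
Calcut and Du~\cite{cd}, have been the testing ground for this problem.
They collapse to the dunce hat~\cite{zeeman},
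which is not a union of two collapsible subpolyhedra~\cite{as}.
Nevertheless, work of Edwards and Giffen on the double suspension problem
produced an arc pseudo-spine for Mazur's example---see~\cite{edwards,ag96}.
Ancel and Guilbault~\cite{ag96} developed that construction into a theory of
mapping swirls, which applies to $S^1\times D^3$ with $2$-handles attached.
They conjectured that \emph{every} compact, contractible $4$-manifold has an
arc pseudo-spine.
Our main result proves their conjecture.

\begin{theorem}\label{maintheorem}
Let $M$ be a compact, contractible topological $4$-manifold.
Then, there is an arc $A\subset\Int M$ such that $M-A$ is homeomorphic to
$\partial M\times[0,1)$.
\end{theorem}

No handle decomposition of $M$ is assumed.
For instance, Theorem~\ref{maintheorem} applies to Freedman's nonsmoothable
contractible manifold bounded by the Poincar\'e sphere~\cite{freedman}.

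A nonempty compact subset of a manifold is \emph{cell-like} provided it
contracts to a point in each of its neighborhoods.
Daverman's problem list~\cite{davproblems} asks whether the complement of
every cell-like subset of $\R^n$ is homeomorphic to the complement of an arc.
The following theorem gives an affirmative answer for all $n\geq4$,
and Theorem~\ref{maintheorem} is a quick consequence of it.

\begin{theorem}\label{celltheorem}
Let $X$ be a topological $n$-manifold without boundary, $n\geq4$.
Let $K\subset X$ be cell-like, and let $O$ be a neighborhood of $K$.
Then, there are an arc $A\subset O$ and a homeomorphism $X-K\to X-A$
that is the identity outside $O$.
\end{theorem}

Our proof looks for a limiting form of the splitting used by
Ancel and Guilbault in high dimensions.
Without changing its complement, we replace $K$ by a set
\[
L_-\cup\bigl(L_0\times[-1,1]\bigr)\cup L_+
\]
where $L_-$ and $L_+$ are cellular and $L_0$ is a cell-like subset of a
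smooth hypersurface.
Classical theorems of decomposition theory shrink such a set to an arc.
The new ingredient is Proposition~\ref{prop:nest},
which places arbitrarily small neighborhoods of $K$ in a good position with
respect to one fixed hypersurface.
In dimension $4$, its proof uses finger moves in the sense of
Casson~\cite{casson} and the normal form for surfaces of
Kawauchi, Shibuya, and Suzuki~\cite{kss}.
It never requires a Whitney move, so there is no restriction on fundamental groups.

Throughout, $n\geq4$.
In Sections~\ref{sec:handlebodies}--\ref{sec:high}, all manifolds are smooth,
corners are rounded without comment, and isotopies are ambient with compact
support in the interior.
A subset is null-homotopic in a space provided its inclusion map is.

\section{Cell-Like Sets and Handlebodies}\label{sec:handlebodies}

A \emph{$k$-handlebody} is a compact, connected, orientable manifold
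with a handle decomposition having one $0$-handle and no handles of index
greater than $k$.
We will often use that homotopic arcs and graphs in an $n$-manifold are
isotopic, which holds by general position since $n\geq4$.

Every neighborhood of a cell-like set contains a smaller connected open
neighborhood that is null-homotopic in it.
Hence, the following form of engulfing applies near cell-like sets---see
Stallings~\cite{stallings} and McMillan~\cite{mcmillan}.

\begin{theorem}[Stallings, Zeeman]\label{thm:engulf}
Let $O_0\supset O_1\supset\cdots$ be connected open subsets of an $n$-manifold,
each null-homotopic in its predecessor.
For $r$ sufficiently large, every $n$-dimensional $(n-3)$-handlebody in $O_r$
lies in the interior of a smooth $n$-ball in $O_0$.
\end{theorem}

For $n=4$, one simply isotopes the cores of the $1$-handles into a collar of
the $0$-handle.
For $n\geq5$, engulfing provides a piecewise linear ball.
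Its interior is diffeomorphic to $\R^n$ by~\cite{stallings},
and so contains the desired smooth ball.

Let $W$ be an $n$-dimensional $(n-2)$-handlebody.
We write $H$ for the union of its $0$- and $1$-handles.
The $(n-2)$-handles are the \emph{top handles}.
We write $E$ for the union of their cores, so that the top handles form $E\times D^2$.
A \emph{core} means a component of $E$.
The remaining handles, of indices $2,\ldots,n-3$, are the \emph{middle handles}.
There are no middle handles when $n=4$.

\begin{lemma}\label{lem:neighborhood}
Let $K$ be a cell-like subset of an $n$-manifold $O$ without boundary.
Then, $K$ lies in the interior of an $(n-2)$-handlebody $W\subset O$
that is null-homotopic in $O$.
Moreover, $W$ may be chosen so that $H$ and the middle handles lie in the
interior of an $n$-ball $C\subset O$, and each core is homotopic in $O$,
relative to its boundary, into $C$.
\end{lemma}

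\begin{proof}
Choose connected open neighborhoods $O_0\supset O_1\supset\cdots$ of $K$,
with $O_0$ null-homotopic in $O$ and each later one null-homotopic in its
predecessor.
Let $r$ be as in Theorem~\ref{thm:engulf}.
Let $Q\subset O_r$ be a compact, connected $n$-manifold with $K\subset\Int Q$.
As $Q$ is null-homotopic in $O$, it is orientable and has nonempty boundary.
Give $Q$ a handle decomposition with one $0$-handle and no $n$-handles.
The cocores of the $(n-1)$-handles are disjoint arcs,
and their exterior in $Q$ is an $(n-2)$-handlebody.

We move those arcs off $K$.
Let $U$ be a connected open neighborhood of $K$ that is null-homotopic in $\Int Q$.
By Alexander duality, $U-K$ is connected.
The arcs meet $K$ within finitely many subarcs that lie in $U$
and have their endpoints in $U-K$.
Each such subarc is homotopic in $Q$, relative to its endpoints, to a path in $U-K$.
Therefore, the arcs may be isotoped off $K$.
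Let $W$ be the exterior of thin tubes about the resulting arcs.

Theorem~\ref{thm:engulf} provides the ball $C\subset O_0$.
A core together with a contraction of its boundary in $C$
is a singular sphere in $O_0$.
That sphere is null-homotopic in $O$, which proves the last assertion.
\end{proof}

\section{Bisections}\label{sec:bisections}

We now cut a handlebody into two pieces, each with a spine of codimension three.
In dimension $4$, this is the familiar bisection of a $2$-handlebody,
which amounts to two of the three sectors of a trisection---see
Gay and Kirby~\cite{gk} and Islambouli and Naylor~\cite{in}.

Let $W$ be an $n$-dimensional $(n-2)$-handlebody.
Write $H=J\times[-a,a]$, where $J$ is an $(n-1)$-dimensional $1$-handlebody.
Put $H_-=J\times[-a,0]$ and $H_+=J\times[0,a]$.
A \emph{half-disk} in $E$ is a regular neighborhood in $E$ of a point of $\partial E$.
Its frontier in $E$ is an $(n-3)$-disk, which we call its \emph{inner face}.

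Suppose that the middle handles miss $H_-$.
Suppose also that $E_-\subset E$ is a union of disjoint half-disks,
at least one in each core, and that the top handles meet $H_-$ exactly in
$(E_-\cap\partial E)\times D^2$.
Define
\[
W_-=H_-\cup(E_-\times D^2)
\quad\textnormal{and}\quad
W_+=\overline{W-W_-}.
\]
We call $W=W_-\cup W_+$ a \emph{bisection} of $W$,
and we call the hypersurface $W_-\cap W_+$ its \emph{wall}.

\begin{lemma}\label{lem:bisection}
After an isotopy of attaching maps, every $n$-dimensional $(n-2)$-handlebody
has a bisection.
Every bisection has the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The wall is obtained from $J$ by attaching $(n-3)$-handles
whose cores are the inner faces.
\item $W_-$ is obtained from a collar of the wall by attaching $(n-2)$-handles,
and $W_+$ is obtained from a collar of the wall by attaching handles of
indices $2,\ldots,n-2$.
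\item $W_-$ and $W_+$ are $(n-3)$-handlebodies.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $H_-\cap\partial H$ is a regular neighborhood of a graph in $\partial H$.
All attaching spheres have dimension at most $n-3$, so they may be pushed off it.
Now, push one small $(n-3)$-disk from the attaching sphere of each top handle
back into $H_-\cap\partial H$.
Thin half-disks on those disks define a bisection.

Part (a) is immediate from the definition.
Put $E_+=\overline{E-E_-}$, which is a union of $(n-2)$-disks.
The union of $H_\pm$ with collars of the thickened inner faces is a collar of
the wall in $W_\pm$.
What remains of $W_\pm$ is one $(n-2)$-handle for each component of $E_\pm$,
along with the middle handles in the case of $W_+$.
That proves (b).

Each thickened half-disk is an $n$-ball attached to $H_-$ along an $(n-1)$-ball.
So, $W_-$ is diffeomorphic to $H_-$.
Each component of $E_+$ has at least one inner face in its boundary,
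and we collapse the component from that face.
Thus, $W_+$ is built from $H_+$, the middle handles,
and one $(n-3)$-handle for each unused inner face.
That proves (c).
\end{proof}

The next proposition is the heart of the paper.

\begin{proposition}\label{prop:nest}
Let $P=P_-\cup P_+$ be a bisected $(n-2)$-handlebody with wall $V$.
Let $K\subset\Int P$ be cell-like, and let $O\subset\Int P$ be an open
neighborhood of $K$.
Then, there are a diffeomorphism $g$ of $P$, compactly supported in $\Int P$,
and an $(n-2)$-handlebody $W$ such that:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $g(K)\subset\Int W$ and $W\subset g(O)$;
\item $\partial W$ is transverse to $V$, and the sets $W\cap P_\pm$ form a
bisection of $W$;
\item $W$ is null-homotopic in $P$, and $W\cap V$ is null-homotopic in $V$.
\end{enumerate}
\end{proposition}

The proof begins the same way in every dimension.
By Lemma~\ref{lem:bisection}, $P$ is obtained from $V\times[-2,2]$ by attaching
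handles to $V\times\{\pm2\}$, where $V=V\times\{0\}$.
Let $t:P\to[-2,2]$ be the second coordinate, extended by $\pm2$ over those handles.
Let $S_-$ be the union of the cocores of the lower handles.
It is a union of $2$-disks.
Choose an $(n-1)$-ball $\beta\subset\Int V$ such that $\beta\times\{\pm2\}$
misses the attaching regions, and put $D=\beta\times[-\frac74,\frac74]$.

Take $W$ and $C$ from Lemma~\ref{lem:neighborhood}.
We will move $W$ by a sequence of isotopies, carrying $K$ and $O$ along,
and $g$ will be the composition of their end maps.
So, (a) and the first half of (c) will hold automatically.

First, move $C$ onto $D$.
Graphs unknot in $D$, so a further isotopy within $D$ gives
\[
H=J\times\left[-\tfrac32,\tfrac32\right]
\quad\textnormal{where}\quad J\subset\Int\beta.
\]
Each core is now homotopic in $P$, relative to its boundary, into $D$.
Let $\Gamma$ be a graph of which $J$ is a regular neighborhood, and put
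\[
\Gamma_-=\Gamma\times\left[-2,-\tfrac32\right]
\quad\textnormal{and}\quad
\Gamma_+=\Gamma\times\left[\tfrac32,2\right].
\]

All subsequent isotopies preserve $H$.
It suffices to arrange the following two conditions.
\begin{enumerate}[label=(\Roman*)]
\item The middle handles miss $P_-$, $E$ is transverse to $V$, and $E\cap P_-$
is a union of disjoint half-disks, at least one in each core.
\item $J\cup(E\cap V)$ is null-homotopic in $V$.
\end{enumerate}
Indeed, we may then shrink the top handles to thin tubular neighborhoods of
their cores, compatible with $V$, to obtain (b) and (c).
We arrange (I) and (II) in the next two sections.

\section{Nested Bisections in Dimension Four}\label{sec:four}

In this section, $n=4$.
All handles attached to $V\times[-2,2]$ are then $2$-handles.
Let $S_+$ be the union of the cocores of the upper ones, and put $S=S_-\cup S_+$.
Note that $P-S$ deformation retracts onto $V$.

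Each core can be homotoped off $S$, but in general it cannot be isotoped off $S$.
The following lemma retains what we need from the homotopy.
It is a version of the standard device of performing the finger moves in a
homotopy and omitting the Whitney moves---compare Freedman and
Quinn~\cite[Ch.~1]{fq}.

\begin{lemma}\label{lem:pairing}
After an isotopy fixing $H$, the cores are transverse to $S$ and there are
disjoint arcs $w_1,\ldots,w_m\subset\Int E$ such that:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $E\cap S$ is exactly the set of endpoints of the $w_i$;
\item each $w_i$ has both endpoints on $S_-$ or both endpoints on $S_+$;
\item every loop in $(H\cup E)-\bigcup w_i$ is null-homotopic in $P-S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Make $E$ transverse to $S$.
We treat one core at a time.
Fix a basepoint on its boundary, and let $G=\pi_1(P-S)$.
Consider any map $f:D^2\to\Int P$ that is transverse to $S$ and agrees with
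the core on $\partial D^2$.
Join the basepoint to the points of $f^{-1}(S)$ by arcs in $D^2$
that meet only at the basepoint.
The loops that run along those arcs and encircle their endpoints
give an ordered list $(x_1,\ldots,x_k)$ of meridians in $G$.
Label each entry by $S_-$ or $S_+$, according to the point it encircles.

A \emph{Hurwitz move} replaces adjacent entries $(x,y)$ by $(xyx^{-1},x)$ or by
$(y,y^{-1}xy)$, with each entry keeping its label when it is conjugated.
Any two systems of arcs give lists related by Hurwitz moves,
and every Hurwitz move is realized by changing the system of arcs.
During a generic homotopy of $f$, the points of $f^{-1}(S)$ move by isotopy
and are born or die in pairs.
So, the list changes by Hurwitz moves and by inserting or deleting adjacent
meridians $(x,x^{-1})$ with a common label.
The core is homotopic into $D$, which misses $S$.
Hence, a finite sequence of those operations reduces its list to the empty list.

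We imitate that sequence using embedded disks.
A Hurwitz move changes only the system of arcs.
To insert $(x,x^{-1})$, choose a point of the core near the basepoint and in
the appropriate sector between the arcs.
Join that point to $S$ by an arc that determines the meridian $x$.
By general position, this arc is embedded and its interior misses $H\cup E\cup S$.
Push a finger of the core along it and through $S$.
That is an isotopy, and it inserts $(x,x^{-1})$ or $(x^{-1},x)$.
Those two pairs differ by a Hurwitz move.

When the sequence calls for a deletion, we move the pair to the right end of
the list and leave it there.
That does not disturb the other entries, since two Hurwitz moves give
\[
(x,x^{-1},y)\longrightarrow(x,x^{-1}yx,x^{-1})\longrightarrow(y,x,x^{-1}).
\]
In the end, the list consists of consecutive pairs $(x,x^{-1})$,
each with a common label.

Join the two arcs belonging to each pair and push the result off the basepoint.
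That yields disjoint arcs $w_i$ satisfying (a) and (b).
A loop in $E$ encircling $w_i$ represents a conjugate of $xx^{-1}=1$ in $G$.
The fundamental group of $(H\cup E)-\bigcup w_i$ is generated by such loops
together with loops in $H$.
The latter contract in $D\subset P-S$, and (c) follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nest} for $n=4$]
The sets $\partial H\cap\{t\geq1\}$ and $\partial H\cap\{t\leq-1\}$
are regular neighborhoods of graphs in $\partial H$.
So, after an isotopy within $D$, we have $\partial E\subset\partial J\times(-1,1)$.
Apply Lemma~\ref{lem:pairing}.
All remaining isotopies preserve $S$ as well as $H$,
and hence they preserve the conclusions of that lemma.
At each stage, write
\[
E^{\uparrow}=E\cap\{t\geq1\},\qquad
F=E\cap\{|t|\leq1\},\qquad
E^{\downarrow}=E\cap\{t\leq-1\}.
\]
Thus, $F$ lies in the product $(V-\Int J)\times[-1,1]$.

\smallskip
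\noindent\emph{Step 1. We make $E^{\uparrow}$ and $E^{\downarrow}$ unions of disks.}
By general position, $E$ meets $\Gamma_-\cup\Gamma_+$ transversely in finitely
many points, none of which lies on an arc $w_i$.
In the exterior of $H$, the region $\{t\geq1\}$ is a regular neighborhood of
\[
S_+\cup\Gamma_+\cup\bigl((\partial P\cup\partial H)\cap\{t\geq\tfrac32\}\bigr).
\]
A thin regular neighborhood of that set meets $E$ in one small disk about each
point of $E\cap(S_+\cup\Gamma_+)$.
Push the rest of $E$ out of $\{t\geq1\}$ along the collar between the two
neighborhoods, and do the same below.
Now, $E^{\uparrow}$ and $E^{\downarrow}$ are unions of disjoint disks in $\Int E$.
Each $w_i\cap F$ is an arc joining two of the upper disks or two of the lower
disks, and each disk meets at most one $w_i$.

\smallskip
\noindent\emph{Step 2. We remove the arcs $w_i$ from $F$.}
Let $\Lambda\subset F$ be a point, or an arc that projects injectively to $V$.
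Its upper shadow is the union of the vertical segments from $\Lambda$ to level $1$.
To \emph{raise} $\Lambda$ is to perform a vertical isotopy, supported near the
shadow, that carries the union of $\{t\geq1\}$ and a thin regular neighborhood
of the shadow onto $\{t\geq1\}$.
That adds to $E^{\uparrow}$ a regular neighborhood in $E$ of the intersection
of $E$ with the shadow.
\emph{Lowering} is defined in the same way.

As $V$ is $3$-dimensional, we may assume that the arcs $w_i\cap F$ project to
disjoint embedded arcs in $V$.
Their shadows are then disjoint embedded disks.
By general position, each shadow meets $E$ in its own arc and in finitely many
other points.
Raise the arcs that belong to $S_+$, and lower those that belong to $S_-$.
Each such move joins two distinct disks by a band and creates finitely many new
small disks.
Hence, $E^{\uparrow}$ and $E^{\downarrow}$ are still unions of disjoint disks,
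and $F$ misses every $w_i$.

\smallskip
\noindent\emph{Step 3. We remove the local extrema from $F$.}
Make $t|\partial E$ a Morse function.
Raise its local maxima and lower its local minima.
Generically, the shadow of such a point meets $E$ only at that point.
So, each move adds one half-disk to $E^{\uparrow}$ or $E^{\downarrow}$
and removes one critical point from $\partial E\cap F$.
Afterwards, $\partial E\cap F$ consists of monotone arcs,
and every core contains at least one lower half-disk.
Next, make $t|F$ a Morse function.
Raise its interior local maxima and lower its interior local minima.
Each move adds one small disk to $E^{\uparrow}$ or $E^{\downarrow}$
and removes one critical point from $F$.
Now, every critical point of $t|F$ is a saddle.

\smallskip
\noindent\emph{Step 4. We order the saddles.}
As in the usual normal form for surfaces in a product---see~\cite{kss} or
Gompf and Stipsicz~\cite[\S~6.2]{gs}---an isotopy supported in $\{|t|<1\}$
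puts all the saddles at level $0$, where they appear as disjoint bands.
(The feet of each band slide off the earlier bands,
and the bands are then made disjoint by general position in a $3$-manifold.)
Each band may then be perturbed up or down independently of the others.

Fix a core.
Form a graph whose vertices are the disks and half-disks of $E^{\downarrow}$ in
that core, and whose edges are its bands.
Up to collars, the union of those pieces is the core with the disks and
half-disks of $E^{\uparrow}$ removed.
So, the graph is connected.
Choose a spanning forest in which each tree contains exactly one half-disk.
Perturb the bands of the forest down and all other bands up.
Each component of $E\cap P_-$ is now a union of disks and bands in the pattern
of a tree, and it meets $\partial E$ in a single arc.
Therefore, each component is a half-disk, and (I) holds.

Finally, $J\cup(E\cap V)$ lies in $H\cup F$, which misses the arcs $w_i$.
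By Lemma~\ref{lem:pairing}(c), each of its loops is null-homotopic in $P-S$,
and hence in the deformation retract $V$.
By (I), $J\cup(E\cap V)$ has the homotopy type of a connected graph.
So, (II) holds.
\end{proof}

\section{Nested Bisections in Higher Dimensions}\label{sec:high}

This section is not needed for Theorem~\ref{maintheorem}.
For $n\geq5$, generic $2$-disks are embedded and pairwise disjoint,
and that replaces the normal form for surfaces.

Let $\Delta\subset P_+$ be an arc meeting $V$ in one endpoint,
or a $2$-disk meeting $V$ in an arc of its boundary.
To \emph{push along $\Delta$} is to perform an isotopy that carries the union of
$P_-$ and a thin regular neighborhood $N$ of $\Delta$ onto $P_-$.
That adds to $E\cap P_-$ a regular neighborhood of $E\cap\Delta$ in $E$.
Homotopy classes in $V$ after the push may be computed in $V\cup N$ before the push,
and $V\cup N$ deformation retracts onto $V$.
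In particular, an isolated point of $E\cap\Delta$ contributes a small
$(n-2)$-disk whose boundary is null-homotopic in $V$.

\begin{proof}[Proof of Proposition~\ref{prop:nest} for $n\geq5$]
By an isotopy within $D$, attach all middle and top handles away from $H_-$.
By general position, the middle handles miss the $2$-complex $S_-\cup\Gamma_-$,
and $E$ meets it transversely in finitely many points.
Argue as in Step~1 of Section~\ref{sec:four}, using the region $\{t\leq0\}$.
Then, the middle handles miss $P_-$, and $E\cap P_-$ is a union of disjoint
$(n-2)$-disks in $\Int E$.
The disks coming from $\Gamma_-$ have boundaries in $\beta$.
The boundaries of those coming from $S_-$ are parallel copies in $V$ of the
attaching spheres of the lower handles.

Each core is homotopic off $S_-$ relative to its boundary.
So, its intersection number in $\Z[\pi_1(P)]$ with each component of $S_-$ is zero.
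Hence, the disks coming from $S_-$ fall into pairs as follows.
The two disks of a pair lie in the same core, and their boundaries are
oppositely oriented parallel spheres.
Moreover, an arc $w\subset E\cap P_+$ joining those spheres is homotopic in $P$
to a short arc $\alpha\subset V$ joining them.
Since $n-2\geq3$, the inclusion $P_+\subset P$ induces an isomorphism on
fundamental groups.
Thus, $w\cup\alpha$ bounds a disk $\Delta$ in $P_+$.
By general position, these disks are embedded and disjoint,
they miss $H$ and the middle handles,
and each meets $E$ in its arc $w$ and finitely many other points.

Push along these disks.
The two spheres of each pair are replaced by their sum along $\alpha$,
which is null-homotopic in $V$.
So, $E\cap P_-$ now consists of disjoint disks whose boundaries are
null-homotopic in $V$.
In addition, push a small piece of the boundary of each core into $H_-$,
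along an arc in $\partial H$ that avoids the other attaching regions.
That adds one half-disk to $E\cap P_-$ in each core, with inner face in $\beta$.

Next, we make the homomorphism
\begin{equation}\label{eq:onto}
\pi_1(V-W)\longrightarrow\pi_1(P_+-W)
\end{equation}
surjective, taking the top handles to be thin.
By general position, both spaces are connected and $\pi_1(V-W)$ surjects onto $\pi_1(V)$.
By Lemma~\ref{lem:bisection}(b), $\pi_1(V)$ surjects onto $\pi_1(P_+)$.
The kernel of $\pi_1(P_+-W)\to\pi_1(P_+)$ is generated by meridians of $E$,
since the rest of $W\cap P_+$ is a neighborhood of a complex of codimension at
least three.
Therefore, the finitely generated group $\pi_1(P_+-W)$ is generated by the image
of~\eqref{eq:onto} and finitely many meridians.
Represent those meridians by disjoint arcs from $V$ to $E$, and push along the arcs.
Removing arcs does not change $\pi_1(P_+-W)$,
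and the chosen meridians are now represented in $V-W$.
So, \eqref{eq:onto} is surjective.
The new components of $E\cap P_-$ are again disks with null-homotopic boundaries.

For each disk of $E\cap P_-$ that lies in $\Int E$, choose an arc in $E\cap P_+$
from its boundary to the inner face of the half-disk in the same core.
As $\dim E\geq3$, these arcs may be taken disjoint.
Push each arc across a radial strip in $E\times D^2$ to $\partial W$.
By the surjectivity of~\eqref{eq:onto}, the resulting arc is homotopic into $V$,
relative to its endpoints, in the exterior of $W$ in $P_+$.
By general position, the strips and homotopies give disjoint embedded disks,
each meeting $E$ only in the chosen arc.
Push along those disks.

Now, $E\cap P_-$ consists of exactly one half-disk in each core, so (I) holds.
Each inner face is the sum of a disk in $\beta$ with spheres that are
null-homotopic in $V$.
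Hence, it is homotopic into $\beta$ relative to its boundary.
As $J\subset\beta$, condition (II) follows.
\end{proof}

\section{Proofs of Theorems~\ref{maintheorem} and~\ref{celltheorem}}
\label{sec:proofs}

A compact set is \emph{cellular} provided it is the intersection of a sequence
of $n$-balls, each lying in the interior of its predecessor.
We first iterate Proposition~\ref{prop:nest}.

\begin{proposition}\label{prop:limit}
Let $X$, $K$, and $O$ be as in Theorem~\ref{celltheorem}.
Then, there are a bisected $(n-2)$-handlebody $P\subset O$ with wall $V$,
a bicollar $V\times[-1,1]\subset P$, and a compact set $L\subset\Int P$
with the following properties.
Here, $\tau:P\to[-1,1]$ is the bicollar coordinate, extended by $\pm1$ over the
rest of $P_\pm$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item There is a homeomorphism $X-K\to X-L$ that is the identity outside $P$.
\item $L\cap(V\times[-1,1])=L_0\times[-1,1]$, where $L_0\subset\Int V$ is cell-like.
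\item The sets $L_\pm=L\cap\tau^{-1}(\pm1)$ are cellular in $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $O$ is open, connected, and null-homotopic in $X$.
Then, $O$ is noncompact and has trivial tangent microbundle.
So, it admits a smooth structure, by Quinn~\cite{quinn} for $n=4$
and by Kirby and Siebenmann~\cite{ks} for $n\geq5$.
Lemmas~\ref{lem:neighborhood} and~\ref{lem:bisection} provide a bisected
handlebody $P=P^0\subset O$ with $K\subset\Int P$.
Let $V=V^0$ be its wall, and fix a bicollar $V\times[-2,2]\subset P$.
Fix a metric on $X$, and let $h_0$ be the identity.

We construct homeomorphisms $h_k$ of $X$ and bisected handlebodies $P^k$
with walls $V^k$ such that:
\begin{enumerate}[label=(\roman*)]
\item $P^{k+1}\subset\Int P^k$ and $P^{k+1}_\pm=P^{k+1}\cap P^k_\pm$;
\item $P^{k+1}$ is null-homotopic in $P^k$, and $V^{k+1}$ is null-homotopic in $V^k$;
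\item $h_{k+1}\circ h_k^{-1}$ is supported in $\Int P^k$;
\item $N_k=h_k^{-1}(P^k)$ is a neighborhood of $K$, and it lies within distance
$1/k$ of $K$ for $k\geq1$;
\item $P^k\cap(V\times\{s\})=V^k\times\{s\}$ for all $s$ in some neighborhood of $[-1,1]$.
\end{enumerate}
Given $h_k$ and $P^k$, apply Proposition~\ref{prop:nest} to a sufficiently small
neighborhood of the cell-like set $h_k(K)$.
That yields $g$ and $W$.
As $\partial W$ is transverse to $V^k$, we may straighten $W$ to be a product over
a short interval about $0$.
Then, stretch that interval over a neighborhood of $[-1,1]$.
By (v) for $P^k$, both adjustments can be made by a diffeomorphism that is
supported in $\Int P^k$ and fixes $V^k$.
Incorporate it into $g$ and $W$, and put $h_{k+1}=g\circ h_k$ and $P^{k+1}=W$.

Define $L=\bigcap P^k$ and $L_0=\bigcap V^k$.
The sets $N_k$ decrease to $K$.
For $l\geq k$, the map $h_l$ agrees with $h_k$ on $X-N_k$ and carries that open
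set onto $X-P^k$.
So, the maps $h_k$ determine a homeomorphism $X-K\to X-L$, which proves (a).
Part (b) follows from (ii) and (v).

We prove (c) for $L_+$; the argument for $L_-$ is the same.
The inclusion $V^{k+1}\subset V^k$ is null-homotopic,
so it extends to a map $P^{k+1}_-\to V^k$.
Together with the inclusion of $P^{k+1}_+$, that defines a map
$\rho:P^{k+1}\to P^k_+$.
Composing $\rho$ with a contraction of $P^{k+2}$ in $P^{k+1}$ shows that
$P^{k+2}_+$ is null-homotopic in $P^k_+$.
For $k\geq1$, put
\[
U_k=P^k\cap\tau^{-1}\bigl([1-\tfrac1k,\,1]\bigr).
\]
Then, $U_{k+1}\subset\Int U_k$ and $\bigcap U_k=L_+$.
Each $U_k$ is obtained from $P^k_+$ by removing a collar of $V^k$.
So, $U_{k+2}$ is null-homotopic in $U_k$,
and $U_k$ is an $(n-3)$-handlebody by Lemma~\ref{lem:bisection}(c).
By Theorem~\ref{thm:engulf}, each $\Int U_k$ contains a ball whose interior
contains a later $U_l$.
Therefore, $L_+$ is cellular.
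\end{proof}

To pass from $L$ to an arc, we use two classical theorems.
The first is due to Edwards and Miller~\cite{em} and to Pixley and
Eaton~\cite{pe} in dimension three.
In higher dimensions, it follows from Edwards' cell-like approximation
theorem---see Daverman~\cite[\S~26]{daverman}.

\begin{theorem}[Edwards--Miller, Pixley--Eaton, Edwards]\label{thm:product}
Let $Z$ be an open subset of $\R^3$, or a manifold without boundary of dimension
at least four.
If $L_0\subset Z$ is cell-like, then $(Z/L_0)\times\R$ is a manifold.
\end{theorem}

The second is due to Siebenmann~\cite{siebenmann} for $n\geq5$
and to Quinn~\cite[\S~2.6]{quinn} for $n=4$.

\begin{theorem}[Siebenmann, Quinn]\label{thm:approx}
Let $q:U\to U'$ be a proper surjection between $n$-manifolds without boundary,
all of whose point preimages are cell-like.
Let $d$ be a metric on $U'$, and let $\varepsilon:U'\to(0,\infty)$ be continuous.
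Then, there is a homeomorphism $q':U\to U'$ such that
$d(q'(x),q(x))<\varepsilon(q(x))$ for all $x\in U$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{celltheorem}]
Let $P$, $V$, and $L$ be as in Proposition~\ref{prop:limit}.
Let $\pi:X\to Y$ be the quotient map that collapses each fiber of
$\tau|L:L\to[-1,1]$ to a point.
Those fibers are $L_-$, $L_+$, and the sets $L_0\times\{s\}$ for $|s|<1$.
The decomposition is upper semicontinuous, so $Y$ is metrizable.
The map $\tau$ induces a homeomorphism $\pi(L)\to[-1,1]$,
and $\pi$ carries $X-L$ homeomorphically onto $Y-\pi(L)$.
We will find a homeomorphism $\theta:X\to Y$ that agrees with $\pi$ outside $P$.

Factor $\pi$ as
\[
X\longrightarrow X'\stackrel{q}{\longrightarrow}Y
\]
where $X'$ is obtained by collapsing only $L_-$ and $L_+$.
Those sets are disjoint and cellular.
By Brown~\cite{brown}, there is a homeomorphism $X\to X'$ that agrees with the
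quotient map outside $P$.

Consider the open set $U=\Int V\times(-1,1)$ in $X'$.
It is the full preimage under $q$ of the open set
\[
U'=\bigl((\Int V)/L_0\bigr)\times(-1,1)\subset Y
\]
and $q$ is injective on $X'-U$.
When $n=4$, the wall $V$ is an orientable $3$-dimensional $1$-handlebody,
so it embeds in $\R^3$.
Thus, Theorem~\ref{thm:product} shows in all cases that $U'$ is an $n$-manifold.
Apply Theorem~\ref{thm:approx} to $q|U$, using a metric $d$ on $Y$ and
$\varepsilon(y)=\frac12d(y,Y-U')$.
Extend the resulting homeomorphism $U\to U'$ by $q$ on $X'-U$.
The extension is bijective, and it is continuous by our choice of $\varepsilon$.
It agrees with $q$ outside a compact set, so it is proper.
Hence, it is a homeomorphism $X'\to Y$.

Let $\theta$ be the composition $X\to X'\to Y$ of our two homeomorphisms,
and put $A=\theta^{-1}(\pi(L))$.
Then, $A$ is an arc in $P$, and $\theta^{-1}\circ\pi$ restricts to a
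homeomorphism $X-L\to X-A$ that is the identity outside $P$.
Composing with the homeomorphism of Proposition~\ref{prop:limit}(a)
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
Choose a collar $\partial M\times[0,2]$ of $\partial M$, and put
\[
K=M-\bigl(\partial M\times[0,1)\bigr).
\]
Then, $K$ is homeomorphic to $M$, so it is a cell-like subset of $\Int M$.
Apply Theorem~\ref{celltheorem} using a neighborhood of $K$ with compact closure
in $\Int M$.
The resulting homeomorphism extends by the identity over $\partial M$.
Therefore, $M-A$ is homeomorphic to $M-K=\partial M\times[0,1)$.
\end{proof}

\section{Conclusion}

Theorem~\ref{maintheorem} shows that every homology $3$-sphere is encoded by
an arc in the $4$-sphere.

\begin{corollary}
The interior of every compact, contractible $4$-manifold is homeomorphic to the
complement of an arc in $S^4$.
For every integral homology $3$-sphere $\Sigma$, there are disjoint arcs
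$A,A'\subset S^4$ whose union has complement homeomorphic to $\Sigma\times\R$.
Collapsing each of those arcs to a point yields the suspension of $\Sigma$.
\end{corollary}

\begin{proof}
By Freedman~\cite{freedman}, the double of a compact, contractible $4$-manifold $M$
is homeomorphic to $S^4$, and every $\Sigma$ bounds such an $M$.
Let $A$ and $A'$ be arc pseudo-spines of the two halves of the double.
Then, $S^4-A$ is a copy of $M$ with an open collar attached,
which is homeomorphic to $\Int M$.
Likewise, $S^4-(A\cup A')$ is homeomorphic to $\partial M\times\R$.
Collapsing the arcs compactifies each of its two ends by a point.
\end{proof}

In particular, all of the Mazur and Jester manifolds studied in~\cite{cd,sparks}
have arc pseudo-spines.
The differences among them lie entirely in how the arc is embedded.

Our methods leave two questions untouched.
The first is Daverman's question in dimension three, where homotopic arcs need not
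be isotopic.
The second is whether a compact, contractible $4$-manifold other than the ball
can contain two disjoint spines---see~\cite[\S~6]{ag95}.
Proposition~\ref{prop:nest} controls how a $2$-complex crosses a hypersurface,
but it removes no intersections between $2$-cells, as that question would require.

\end{document}
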